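\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\hn}{\hat{\mathfrak n}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ex}{Ex}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Principal subspaces and semi-infinite construction]
{Principal subspaces, semi-infinite construction and functional models
for all untwisted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

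\begin{abstract}
We find defining relations for the principal subspaces of all integrable
highest weight modules of $U_q(\hat\g)$, for every simple Lie algebra $\g$.
From them we derive a semi-infinite construction of these modules that uses
only the currents of the simple roots. Both results hold over $\Z[q,q^{-1}]$,
hence at every $q$ and in every characteristic. At $q=1$ they prove Sadowski's
conjecture for $\hsl_n$ and its analogue in all untwisted types. For generic
$q$ we also obtain the functional models.
\end{abstract}
\maketitle

\section{Introduction}

The current $e(z)$ of $\hsl_2$ satisfies $e(z)^{k+1}=0$ on integrable highest
weight modules of level $k$ \cite{LP}. Together with initial conditions, this
relation defines the principal subspace, which $e(z)$ generates from the highest
weight vector. Feigin and Stoyanovsky \cite{FS} used it to describe the dual of
that subspace by symmetric polynomials, and the whole module by semi-infinite
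monomials. Ding and Miwa \cite{DM} found the quantum form of the relation. Ding
and Feigin \cite{DF} then quantized both descriptions for $U_q(\hsl_2)$ at
generic $q$. They proposed an extension to simply-laced $\g$, for which they
expected to need currents attached to all roots.

In higher rank the main difficulty is present already at $q=1$: one must show
that the evident relations in a principal subspace are all the relations.
Calinescu, Lepowsky and Milas \cite{CLM} did this at level one in types $A,D,E$.
Quasi-particle bases cover the vacuum weights and certain other special weights
\cite{G,BK,Bu}. Sadowski \cite{S} treated all weights of $\hsl_3$ and conjectured
the answer for $\hsl_n$. For a variant of the principal subspace, relations were
stated in type $A$ in \cite{AKS} and proved for $\hsl_3$ in \cite{FFJMM}. In the
quantum case Ko\v zi\'c \cite{Ko} found quasi-particle bases for special weights
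in type $A$. There are also semi-infinite constructions of another kind, based on
a commutative subalgebra of $\g$; see \cite{Pr}. We know of no earlier proof
covering all weights in any rank above two, for $q=1$ or for generic $q$.

Here $\g$ and the dominant weight $\Lambda$ are arbitrary, and we work over
$\Z[q,q^{-1}]$. Theorem~\ref{pres} presents the subspace generated by the Drinfeld
currents $x_i^+(z)$ from any extremal vector. It contains both variants above,
and it implies Sadowski's conjecture (Corollary~\ref{classical}).
Theorem~\ref{semi} identifies the whole module with a space of semi-infinite
monomials in the modes of the $x_i^+(z)$. The tail of a monomial is read off from
a reduced word of the longest element of the Weyl group of $\g$. Currents of
non-simple roots are not needed, and the currents need not be made commutative.
Theorem~\ref{func} gives the functional model.

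The proof is geometric, in the spirit of \cite{FS}. A principal subspace is a
union of translated Demazure modules. Schubert varieties are normal, so a Demazure
module needs only one power relation for each boundary divisor. Under large
translations some of these divisors give initial conditions. Each of the others
belongs to a simple root of $\g$, and it contributes only the integrability
condition of the corresponding $\hsl_2$. A freeness lemma, proved with quiver Hecke
algebras, carries the argument from $q=1$ to $\Z[q,q^{-1}]$.

\section{$U_q(\hat\g)$, its currents and Demazure modules}

Let $\g$ have simple roots $\alpha_i$ ($i\in I$), Cartan matrix $(a_{ij})$,
positive roots $\Delta_+$ and highest root $\theta$. We use the standard notation
$Q,Q_+,Q^\vee,P^\vee,\rho^\vee,w_0$, and put hats on affine objects. Thus $\hn$
is the sum of the positive root spaces of $\hat\g$, and $\hat W$ is its Weyl group.
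Short roots have square length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. We write
$\nu\in\hat Q$ as $\bar\nu+(\deg\nu)\delta$ with $\bar\nu\in Q$, and set
\[
t_\mu(\nu)=\nu+\langle\bar\nu,\mu\rangle\delta\qquad(\mu\in P^\vee).
\]
Then $t_\mu\in\hat W$ for $\mu\in Q^\vee$, and
$s_{\alpha+n\delta}=t_{n\alpha^\vee}s_\alpha$. Fix a dominant integral weight
$\Lambda$ of level $k\ge1$. Put $k_\alpha=k(\theta,\theta)/(\alpha,\alpha)$ and
$k_i=k_{\alpha_i}$.

Let $\cA=\Z[q,q^{-1}]$. Let $U$ be Lusztig's $\cA$-form of $U_q(\hat\g)$, and
$U^+$ the subalgebra generated by the divided powers $E_j^{(r)}$,
$j\in I\cup\{0\}$. Let $L=Uv_\Lambda$ be the $\cA$-form of the irreducible module
of highest weight $\Lambda$. For $w\in\hat W$ let $v_w$ generate the weight space
$L_{w\Lambda}$, and let $V_w=U^+v_w$ be the Demazure module. The superscript
$\cl$ means $\otimes_\cA\C$ with $q\mapsto1$.

The Drinfeld currents $x_i(z)=x_i^+(z)=\sum_nx_{i,n}z^{-n}$ satisfy
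\begin{gather}
(z-q_i^{a_{ij}}u)\,x_i(z)x_j(u)=(q_i^{a_{ij}}z-u)\,x_j(u)x_i(z),\label{quad}\\
\operatorname{Sym}_z\sum_{s=0}^{m}(-1)^s\begin{bmatrix}m\\s\end{bmatrix}_{q_i}
x_i(z_1)\cdots x_i(z_s)x_j(u)x_i(z_{s+1})\cdots x_i(z_m)=0,\label{serre}
\end{gather}
where $i\ne j$ and $m=1-a_{ij}$ in \eqref{serre}. The mode $x_{i,n}$ has weight
$\alpha_i+n\delta$ and specializes to $e_i(n)=e_i\otimes t^n$.

\begin{defn}
$\cN\subset U$ is the $\cA$-subalgebra generated by all $x_{i,n}^{(r)}$. The
\emph{principal subspace} attached to $w\in\hat W$ is $\cW_w=\cN v_w$. The usual
principal subspace is $\cW_e$.
\end{defn}

We use the following known facts.

\smallskip
(A) \cite{Lu,Ka} The weight spaces of $U^+$ and $L$ are free of finite rank,
$(U^+)^\cl=U(\hn)$, and $L^\cl$ is the irreducible $\hat\g$-module. The module
$V_w$ is spanned by part of the global basis, so it is a direct summand of $L$
over $\cA$.

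(B) \cite{B1,Lu} For $\mu\in P^\vee$ the braid group action gives, after a change
of signs, an automorphism $\sigma_\mu$ of $U$ with
$\sigma_\mu(x_{i,n})=x_{i,n+\langle\alpha_i,\mu\rangle}$. For $\mu\in Q^\vee$ there
is an $\cA$-linear automorphism $T_\mu$ of $L$, acting on weights by $t_\mu$, with
$T_\mu(uv)=\pm\sigma_\mu(u)T_\mu(v)$ for homogeneous $u$.

(C) \cite{B2,BN} The roots $\alpha+n\delta$ with $\alpha\in\Delta_+$, $n\ge0$ can
be listed as $\gamma_1,\gamma_2,\dots$ so that
$\gamma_{j+h}=t_{\rho^\vee}\gamma_j$ for a fixed $h>0$. They have root vectors with
$E_{\gamma_{j+h}}=\pm\sigma_{\rho^\vee}E_{\gamma_j}$ and
$E_{\alpha_i+n\delta}=\pm x_{i,n}$. The monomials
$E_{\gamma_1}^{(c_1)}E_{\gamma_2}^{(c_2)}\cdots$ form an $\cA$-basis of a subalgebra
$\cD\subset U^+$. The integral PBW basis of $U^+$ has these monomials as its left
factors, and it gives
\[
U^+=\cD\,U^+_\le,\qquad U^+_\le=\bigoplus_{\bar\nu\in-Q_+}U^+_\nu .
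\]

For a subset $P\subset\hat Q\otimes\mathbb R$, define a left $U^+$-module
\[
U^+[P]=U^+\Big/\sum_{\nu\notin P}U^+U^+_\nu .
\]

\begin{lemma}\label{free}
If $P$ is convex, every weight space of $U^+[P]$ is free over $\cA$.
\end{lemma}

\begin{proof}
We adapt the argument that gives cuspidal decompositions of modules over quiver
Hecke algebras; compare \cite{TW}. By \cite{KL}, $U^+$ has a homogeneous
$\cA$-basis $\{b_S\}$. Here $S$ runs over the simple graded quiver Hecke modules up
to shift, and $b_S$ is the class of the projective cover. The coefficient of $b_S$
in $b_{S_1}b_{S_2}$ is, up to $q\mapsto q^{-1}$, the graded multiplicity of
$S_1\boxtimes S_2$ in $\Res S$. The character of the induced module $S_1\circ S_2$
is the quantum shuffle product of the characters of $S_1$ and $S_2$.

For $S$ of weight $\nu$, call $\mu$ a \emph{suffix} of $S$ if
$\Res_{\nu-\mu,\mu}S\ne0$. Equivalently, $\mu$ is the weight of a final segment of a
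word in the character of $S$. We claim that $J=\sum_{\mu\notin P}U^+U^+_\mu$ is
spanned by the $b_S$ for which $S$ has a suffix outside $P$. The multiplication
rule shows that $J$ lies in this span.

For the converse fix $\mu_0\notin P$. By convexity there is a linear form
$f_1\ne0$ with $f_1\le f_1(\mu_0)$ on $P$. Repeat this inside the hyperplane
$f_1=f_1(\mu_0)$, and so on. The lexicographic order defined by $f_1,f_2,\dots$ is a
translation invariant total order with $P\prec\mu_0$. Let $\mu(S)$ be the largest
suffix of $S$. We show that $b_S\in J$ if $\mu(S)\succeq\mu_0$. We use descending
induction on $\mu(S)$ among the finitely many $S$ of weight $\nu$.

Put $\mu=\mu(S)$ and choose a simple submodule
$S_1\boxtimes S_2\subset\Res_{\nu-\mu,\mu}S$. By maximality, every suffix $a$ of
$S_1$ has $a\preceq0$, and every suffix $b$ of $S_2$ has $b\preceq\mu$. So $a+b=\mu$
forces $a=0$ and $b=\mu$, and the shuffle formula gives
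$\Res_{\nu-\mu,\mu}(S_1\circ S_2)=S_1\boxtimes S_2$. By Frobenius reciprocity $S$ is
a quotient of $S_1\circ S_2$. It is therefore the only composition factor with
suffix $\mu$. Thus $\Res_{\nu-\mu,\mu}S$ is simple, and it determines $S$ among the
simple modules with largest suffix $\mu$. Hence $b_{S_1}b_{S_2}$ is a power of $q$
times $b_S$, plus a combination of $b_{S'}$ with $\mu(S')\succ\mu$. This product
lies in $J$ because $\mu\notin P$. So $b_S\in J$.
\end{proof}

Suppose that $P\ni0$ is a convex cone, and that the root spaces of $\hn$ with
weights outside $P$ span a subalgebra $\mathfrak k$. By the PBW theorem all weights
of $U(\hn)/U(\hn)\mathfrak k$ lie in $P$, so
\begin{equation}\label{cone}
U^+[P]^\cl=U(\hn)/U(\hn)\mathfrak k .
\end{equation}
We first take for $P$ the cone $P_\infty$ consisting of $0$ and all $\nu$ for which
$\bar\nu$ is a nonzero nonnegative combination of the $\alpha_i$. Let $\cD^i$ and
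$\cN^i$ be the parts of $\cD$ and $\cN$ with weights in $\Z\alpha_i+\Z\delta$.

\begin{lemma}\label{D}
The map $\cD\to U^+[P_\infty]$ is bijective. The algebra $\cD$ is generated by the
$x_{i,n}^{(r)}$ with $n\ge0$.
\end{lemma}

\begin{proof}
The map is onto by (C). Both sides are free with the character of
$U(\mathfrak n[t])$, where $\mathfrak n=\g\cap\hn$, by (C), Lemma~\ref{free} and
\eqref{cone}. So it is bijective.

Use this bijection to make $\cD$ a $U^+$-module, on which $\cD$ acts by left
multiplication. By weights, $U^+_\le$ preserves each $\cD^i$. Since
$E_0^{(r)}\cdot1=0$ for $r\ge1$, the part $\cD_+$ of nonzero weight is
\[
\cD_+=\sum_{i\in I,\,r\ge1}\cD\,U^+_\le E_i^{(r)}\cdot1\subset\sum_i\cD\,\cD^i_+ .
\]
By (C), $\cD^i$ is spanned by monomials in the $x_{i,n}^{(r)}$ with $n\ge0$.
Induction on the weight finishes the proof.
\end{proof}

We keep this $U^+$-module structure on $\cD$. The lemma shows that $\cN$ is the
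increasing union of the $\sigma_{\rho^\vee}^{-s}\cD$, and that
$\cN^\cl=U(\mathfrak n[t,t^{-1}])$. Extend $\gamma_j$ and $E_{\gamma_j}$ to all
$j\in\Z$ by periodicity. The ordered monomials in their divided powers form a basis
of $\cN$. In particular
\begin{equation}\label{fact}
\cN=\cN_{<0}\,\cD,
\end{equation}
where $\cN_{<0}$ is spanned by the ordered monomials in the
$E^{(c)}_{\alpha+n\delta}$ with $\alpha\in\Delta_+$, $n<0$.

Now let $w\in\hat W$. Let $\Gamma_w$ be the cone spanned by $-w\hat Q_+$. Let
$C_w\subset\Gamma_w$ be the cone spanned by the inversions of $w$, that is, by the
roots $\beta>0$ with $w^{-1}\beta<0$. Formula \eqref{cone} applies to both cones,
with $\mathfrak k=\hn\cap w\hn$. So Lemma~\ref{free} gives
\begin{equation}\label{same}
U^+[\Gamma_w]=U^+[C_w].
\end{equation}
For each inversion $\beta$ that spans an extreme ray of $C_w$, delete from $C_w$ the
points $r\beta$ with real $r>-\langle w\Lambda,\beta^\vee\rangle$. The remaining set
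$P_w$ is convex.

\begin{thm}\label{dem}
The map $u\mapsto uv_w$ induces an isomorphism $U^+[P_w]\cong V_w$.
\end{thm}

This is an integral quantum form of the presentation of Joseph, Polo and Mathieu
\cite{J,Po,M}, with the power relations restricted to extreme rays. At $q=1$ the
proof is the usual argument with poles along boundary divisors.

\begin{proof}
The weights of $L$ lie in $w\Lambda+\Gamma_w$. They are stable under $s_\beta$, so
$w\Lambda+r\beta$ is not a weight for a deleted point $r\beta$. With \eqref{same}
this gives a surjection $U^+[P_w]\to V_w$. By Lemma~\ref{free} it suffices to show
that $\dim U^+[P_w]^\cl\le\dim V_w^\cl$.

Let $X_w$ be the Schubert variety in the full affine flag variety, and $\mathcal L$
the line bundle of weight $\Lambda$. Then $X_w$ is normal and
$H^0(X_w,\mathcal L)=(V_w^\cl)^*$ \cite[Ch.~8]{Ku}, \cite{M}. The complement of the
open cell is the union of the divisors $X_{s_\beta w}$ with
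$\ell(s_\beta w)=\ell(w)-1$. By a theorem of Dyer \cite[Prop.~4.6]{DH}, these $\beta$
are exactly the inversions that span extreme rays of $C_w$.

Let $\phi$ be an element of the graded dual of $U^+[P_w]^\cl$. The function
$g\mapsto\phi(g\cdot1)$ on the pro-unipotent group of $\hn$ determines $\phi$. It is
right invariant under the stabilizer of the point $w$, so it is a regular function
on the open cell. Let $\xi$ be the invariant section of $\mathcal L$ given by the
coordinate of $v_w$. It is enough to show that the rational section $\phi\xi$ is
regular on $X_w$.

Fix a boundary divisor $X_{s_\beta w}$ and put
$m=-\langle w\Lambda,\beta^\vee\rangle$. The curve $s\mapsto\exp(se_\beta)w$ has
closure $Y\cong\mathbb P^1$, with the point $s_\beta w$ at infinity. The bundle
$\mathcal L|_Y$ has degree $m$, and $\xi|_Y$ vanishes to order $m$ at infinity. Let
$G$ be a finite dimensional quotient through which the group acts on
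$(X_w,\mathcal L)$, and let $a:G\times Y\to X_w$ be the action map. Since
$e_\beta^{m+1}\cdot1=0$, the polynomial $s\mapsto\phi(g\exp(se_\beta)\cdot1)$ has
degree at most $m$ for every $g$. Hence $a^*(\phi\xi)$ is regular.

Suppose that $\phi\xi$ had a pole along $X_{s_\beta w}$. By normality its inverse
would be regular and zero at a general point $g\,s_\beta w$ of that divisor. Then
$a^*(\phi\xi)^{-1}$ would be regular and zero at $(g,\infty)$, a contradiction. So
$\phi\xi$ has no poles in codimension one, and by normality it is regular.
\end{proof}

\section{Quantum integrability and principal subspaces}

We first put the integrability condition in a form defined over $\cA$. Let
$\mathbf n=(n_1\le\dots\le n_r)$ be a sequence of integers in which $n$ occurs $c_n$
times. Put $x_i^{(\mathbf n)}=\prod_nx_{i,n}^{(c_n)}$, with $n$ increasing from left
to right. These \emph{ordered monomials} form an $\cA$-basis of $\cN^i$. Define
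\[
S^i_{r,d}=\sum_{\substack{n_1\le\dots\le n_r\\ n_1+\dots+n_r=d}}
q_i^{-\kappa(\mathbf n)}x_i^{(\mathbf n)},\qquad
\kappa(\mathbf n)=2\sum_a(a-1)n_a+\sum_n\binom{c_n}2 .
\]
At $q=1$ this is the coefficient of $z^{-d}$ in $e_i(z)^r/r!$.

Call a vector $y$ of an $\cN$-module \emph{$w$-highest} if $\cN_\nu y=0$ for all
$\nu\notin\Gamma_w$. For example, $v_w$ is $w$-highest. In $L$, or in a module
generated by such vectors, each vector is killed by all $x_{i,n}^{(r)}$ with $r\ge1$
and $n$ large. So the sums $S^i_{r,d}$ act on these modules.

\begin{prop}\label{int}
$S^i_{r,d}$ acts as zero on $L$ for all $r>k_i$ and all $d$.
\end{prop}

\begin{proof}
Work over $\Q(q)$, and write $t=q_i^2$ and $x=x_i$. For a weight vector $v$, the series
$\prod_{a<b}(z_a-tz_b)\,x(z_1)\cdots x(z_r)v$ is antisymmetric by \eqref{quad}. The
powers of $z_r$ in it are bounded below, hence so are those of every $z_a$. Therefore
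\begin{equation}\label{F}
x(z_1)\cdots x(z_r)v=F_r(z_1,\dots,z_r)\prod_{a<b}\frac{1-z_b/z_a}{1-tz_b/z_a},
\end{equation}
where the homogeneous components of $F_r$ are symmetric Laurent polynomials.

Under the copy of $U_{q_i}(\hsl_2)$ attached to $i$, the module $L\otimes\Q(q)$ is a
sum of integrable highest weight modules of level $k_i$. The theorem of Ding and Miwa
\cite{DM} says that, for $r=k_i+1$, the matrix coefficients of \eqref{F} vanish at
$z_a=t^{a-1}z$. So $F_{k_i+1}$ vanishes there. We also have
\[
\prod_{b>1}(z_1-z_b)\,F_r=\prod_{b>1}(z_1-tz_b)\,x(z_1)F_{r-1}(z_2,\dots,z_r).
\]
By induction $F_r(z,tz,\dots,t^{r-1}z)=0$ for all $r>k_i$.

We use two properties of the Hall--Littlewood polynomials $P_\lambda(z_1,\dots,z_r;t)$
\cite[III.2, III.4]{Mac}. Both extend to all integer sequences
$\lambda_1\ge\dots\ge\lambda_r$ on multiplying by powers of $z_1\cdots z_r$. First, for
two such sequences $\lambda,\mu$, the coefficient of $z^\lambda$ in
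$P_\mu\prod_{a<b}\frac{1-z_b/z_a}{1-tz_b/z_a}$ is $\delta_{\lambda\mu}$. This is the
duality of $P_\mu$ and $Q_\lambda$, written with raising operators. It gives
$F_r=\sum_\lambda P_\lambda\,x_{-\lambda_1}\cdots x_{-\lambda_r}v$. Second,
\[
P_\lambda(1,t,\dots,t^{r-1};t)=t^{\sum(a-1)\lambda_a}\frac{(r)_t!}{\prod_n(c_n)_t!},
\]
where the $c_n$ are the multiplicities in $\lambda$ and
$(c)_t!=q_i^{c(c-1)/2}[c]_{q_i}!$. Hence
\begin{equation}\label{FS}
F_r(z,tz,\dots,t^{r-1}z)=(r)_t!\sum_dS^i_{r,d}\,v\,z^{-d},
\end{equation}
and the proposition follows.
\end{proof}

The product of $r$ commutative currents of \cite{DF} is the operator $F_r$ times an
invertible Cartan factor. So for $r=k_i+1$ and generic $q$ this is the relation used
there.

Next we describe the initial conditions. For $w\in\hat W$ and $\alpha\in\Delta_+$, let
$b_\alpha=b_\alpha(w)$ be the largest integer $n$ with $w^{-1}(\alpha+n\delta)<0$. Put
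\[
\beta_\alpha=\alpha+b_\alpha\delta,\qquad
m_\alpha=-\langle w\Lambda,\beta_\alpha^\vee\rangle\ge0 .
\]
Let $K_w\subset\Gamma_w$ be the cone spanned by $-\delta$ and the $\beta_\alpha$. Let
$\Ex(w)$ be the set of $\alpha\in\Delta_+$ for which $\beta_\alpha$ spans an extreme
ray of $K_w$. It contains every simple root, since $\beta_{\alpha_i}$ and $-\delta$
span a face. Two cases are of special interest.
\begin{itemize}
\item If $w=e$, then $\beta_\alpha=\alpha-\delta$ and
$m_\alpha=k_\alpha-\langle\Lambda,\alpha^\vee\rangle$. The set $\Ex(e)$ consists of the
nonzero vertices of the convex hull of $\Delta_+\cup\{0\}$. For simply-laced $\g$ it is
all of $\Delta_+$.
\item If $w=t_\mu w_0$, then $b_\alpha=\langle\alpha,\mu\rangle$ is additive in
$\alpha$. So $\Ex(w)$ consists of the simple roots only.
\end{itemize}

\begin{defn}
$\widetilde\cW_w$ is the $\cN$-module with one generator $y$ and the relations
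\begin{itemize}
\item[(R1)] $y$ is $w$-highest;
\item[(R2)] $\cN_{r\beta_\alpha}y=0$ for $\alpha\in\Ex(w)$ and $r>m_\alpha$;
\item[(R3)] $S^i_{r,d}\,\cN^iy=0$ for $i\in I$, $r>k_i$ and $d\in\Z$.
\end{itemize}
\end{defn}

The vector $v_w$ satisfies (R1) and (R2) by weights, and (R3) by
Proposition~\ref{int}. So there is a surjection $\widetilde\cW_w\to\cW_w$.

The relations can be made explicit. Given (R1), the basis of ordered monomials shows
that (R2) for $\alpha=\alpha_i$ just says $x_{i,b_\alpha}^{(r)}y=0$. For $w=e$, the
relations (R1) and (R2) are equivalent to
\begin{equation}\label{explicit}
x_{i,n}^{(r)}y=0\quad(n\ge0,\ r\ge1),\qquad
E_{\alpha-\delta}^{(r)}y=0\quad(\alpha\in\Ex(e),\ r>m_\alpha).
\end{equation}
Indeed, the first family is equivalent to (R1) by Lemma~\ref{D} and \eqref{fact}. By
extremality, $E^{(r)}_{\alpha-\delta}$ is the only ordered monomial of weight
$r(\alpha-\delta)$ in $\cN_{<0}$.

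\begin{lemma}\label{rankone}
If $u\in\cN^i$ and $uv_w=0$, then $uy=0$ in $\widetilde\cW_w$.
\end{lemma}

\begin{proof}
Drop the index $i$ from $x$, and put $b=b_{\alpha_i}$, $m=m_{\alpha_i}$. Call
$\mathbf n$ admissible if
\[
c_n=0\ \ (n>b),\qquad c_b\le m,\qquad c_n+c_{n+1}\le k_i\ \ (n\in\Z).
\]
At $q=1$ the vector $v_w$ generates an integrable highest weight module of level $k_i$
over the $\hsl_2$ with simple roots $\beta_{\alpha_i}+\delta$ and $-\beta_{\alpha_i}$.
The admissible monomials are the classical basis of its principal subspace
\cite{LP,FS}. So the admissible vectors $x^{(\mathbf n)}v_w$ are linearly independent
over $\cA$. It remains to show that the admissible vectors $x^{(\mathbf n)}y$ span
$\cN^iy$.

Let $n>n'$. By \eqref{quad} and induction on $n-n'$, the product $x_nx_{n'}$ is a
combination of products $x_px_{p'}$ with $n'\le p\le p'\le n$ and $p+p'=n+n'$. Here
$p<n$. So any product of divided powers expands in ordered monomials whose index
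sequences are lexicographically no larger than its own. The coefficients lie in $\cA$,
because the ordered monomials form an $\cA$-basis.

Ordered monomials that violate one of the first two conditions kill $y$. In each weight
only finitely many others remain, and we use lexicographic induction on them. Suppose
that $r=c_n+c_{n+1}>k_i$. The factor $x_n^{(c_n)}x_{n+1}^{(c_{n+1})}$ is the
lexicographically largest term of some $S^i_{r,d}$, and its coefficient is a unit. By
(R3) we can replace it by the smaller terms. After reordering, $x^{(\mathbf n)}y$ is a
combination of vectors $x^{(\mathbf n')}y$ with $\mathbf n'<\mathbf n$.
\end{proof}

The next lemma lets us pass from $U^+$ to the algebra of currents. Call $w$
\emph{deep} if $b_\alpha\ge0$ for all $\alpha\in\Delta_+$. The inversions of a deep $w$
are the roots $\alpha+n\delta$ with $\alpha\in\Delta_+$ and $0\le n\le b_\alpha$. So
$C_w$ is spanned by the $\alpha_i$ and the $\beta_\alpha$, and $C_w\subset P_\infty$.
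Moreover
\begin{equation}\label{CK}
C_w=K_w\cap\{\deg\ge0\}.
\end{equation}
To see this, write a point of the right side as $\nu-c\delta$ with $\nu\in C_w$ and
$c\ge0$. It lies on the segment from $\nu$ to $\bar\nu$, and $\bar\nu\in C_w$.

\begin{lemma}\label{stable}
Let $w$ be deep, and put $J_w=\sum_{\nu\notin\Gamma_w}\cD\,\cD_\nu$.
\begin{itemize}
\item[(a)] $J_w$ is a $U^+$-submodule of $\cD$, and $\cD/J_w=U^+[C_w]$.
\item[(b)] $J_w+\cD\,\cD_{r\beta_\alpha}$ is a $U^+$-submodule for $\alpha\in\Ex(w)$ and
$r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C), the $U^+$-submodule generated by a subspace $Z$ is $\cD\,(U^+_\le\cdot Z)$. Let
$\nu'\neq0$ be a weight of $U^+_\le$. Then $\deg\nu'>0$. Also
$-\nu'\in K_w\subset\Gamma_w$, since $K_w$ contains $-\delta$ and all $\alpha_i$.

(a) If $\nu\notin\Gamma_w$, then $\nu+\nu'\notin\Gamma_w$. So $J_w$ is a submodule. The
quotient is $U^+[P_\infty\cap\Gamma_w]$, which equals $U^+[C_w]$ by \eqref{same}.

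(b) The vector $-\nu'$ has negative degree, so it is not on the ray of $\beta_\alpha$.
That ray is extreme, so $r\beta_\alpha+\nu'\notin K_w$. By (a),
$\cD_{r\beta_\alpha+\nu'}\subset J_w$.
\end{proof}

\begin{thm}\label{pres}
For every $\g$, every $\Lambda$ and every $w\in\hat W$, the map
$\widetilde\cW_w\to\cW_w$ is an isomorphism. In particular, \eqref{explicit} and
\textup{(R3)} are defining relations of the principal subspace $\cN v_\Lambda$.
\end{thm}

\begin{proof}
Let $u\in\cN$ be homogeneous with $uv_w=0$. We must show that $uy=0$. For
$\mu\in Q^\vee$, the automorphism $\sigma_\mu$ carries the relations for $w$ to those for
$t_\mu w$, and $\sigma_\mu(u)v_{t_\mu w}=0$ by (B). Take for $\mu$ a large multiple of
$2\rho^\vee$. We may then assume that $u\in\cD$ and that all $b_\alpha\ge1$.

Let $\mathcal K$ be the annihilator of $v_w$ in $\cD$. By Theorem~\ref{dem} and
Lemma~\ref{D}, it is the $U^+$-submodule generated by the $\cD_\nu$ with
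$\nu\notin P_w$. Put
\[
\mathcal K'=J_w+\sum_{\alpha\in\Ex(w),\ r>m_\alpha}\cD\,\cD_{r\beta_\alpha}
+\sum_{i\in I}\cD\,(\mathcal K\cap\cD^i).
\]
This is a $U^+$-submodule, by Lemma~\ref{stable} and because $U^+_\le$ preserves
$\mathcal K\cap\cD^i$. We check that it contains the generators of $\mathcal K$.

If $\nu\notin C_w$, then $\cD_\nu\subset J_w$ by Lemma~\ref{stable}(a). Otherwise $\nu$ is
a deleted point of an extreme ray of $C_w$, and this ray is spanned by some $\alpha_i$ or
some $\beta_\alpha$. In the first case $\cD_\nu\subset\mathcal K\cap\cD^i$. In the second
case $\deg\beta_\alpha>0$, so by \eqref{CK} the cones $C_w$ and $K_w$ coincide near
$\beta_\alpha$. Hence $\alpha\in\Ex(w)$, and $\nu=r\beta_\alpha$ with $r>m_\alpha$.

Thus $u\in\mathcal K\subset\mathcal K'$. The three summands of $\mathcal K'$ kill $y$, by
(R1), (R2) and Lemma~\ref{rankone} respectively.
\end{proof}

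\begin{cor}\label{base}
Let $R$ be a commutative $\cA$-algebra. Then $R\otimes\cW_w$ embeds in the Weyl module
$R\otimes L$, and \textup{(R1)--(R3)} are its defining relations over $R\otimes\cN$. If
$R$ is a field, its character is
$\lim_{s\to\infty}t_{2s\rho^\vee}^{-1}\operatorname{ch}V^\cl_{t_{2s\rho^\vee}w}$, whatever
the characteristic and the value of $q$.
\end{cor}

\begin{proof}
For deep $w'$ we have $V_{w'}=\cD v_{w'}$, since $P_{w'}\subset P_\infty$. So $\cW_w$ is
the increasing union of the spaces $\sigma_\mu^{-1}(\cD)v_w=T_\mu^{-1}V_{t_\mu w}$, where
$\mu=2s\rho^\vee$ and $s$ is large. By (A) these are direct summands of $L$, and they
stabilize in each weight. So $\cW_w$ is a direct summand with the stated character.
Presentations are preserved by base change.
\end{proof}

\begin{cor}\label{classical}
The annihilator of $v_\Lambda\in L^\cl$ in $U(\mathfrak n[t,t^{-1}])$ is the left ideal
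generated by $\mathfrak n[t]$ and the elements
\[
\sum_{\substack{n_0+\dots+n_{k_i}=d\\ n_0,\dots,n_{k_i}\le-1}}e_i(n_0)\cdots e_i(n_{k_i}),
\qquad e_\alpha(-1)^{k_\alpha-\langle\Lambda,\alpha^\vee\rangle+1},
\]
for $i\in I$, $d\in\Z$ and $\alpha\in\Ex(e)$.
\end{cor}

\begin{proof}
Take $R=\C$ and $q=1$. The modes of $e_i(z)$ commute, so (R3) follows from
$e_i(z)^{k_i+1}y=0$.
\end{proof}

For $\g=\mathfrak{sl}_n$ this is the conjecture of \cite{S}. The non-simple roots cannot
be omitted here. For $\hsl_3$ and $\Lambda=\Lambda_1+\Lambda_2$, weights show that
$e_\theta(-1)v_\Lambda=0$ does not follow from the other relations.

\section{Semi-infinite construction and functional models}

In the semi-infinite construction, by contrast, the simple roots suffice. We first build
the tail. Let $w=t_\mu\bar w$, with $\bar w$ in the finite Weyl group, and let $i\in I$.
Put $\varepsilon=0$ if $\bar w^{-1}\alpha_i>0$, and $\varepsilon=1$ otherwise. The least
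$n$ with $w^{-1}(\alpha_i+n\delta)>0$ is $n=\langle\alpha_i,\mu\rangle+\varepsilon$. For
this $n$ put
\begin{equation}\label{step}
\beta=\alpha_i+n\delta,\qquad a=\langle w\Lambda,\beta^\vee\rangle\ge0,\qquad
w'=s_\beta w=t_{\mu+\varepsilon\alpha_i^\vee}\,s_i\bar w .
\end{equation}
Then $\beta=\beta_{\alpha_i}(w')$ and $a=m_{\alpha_i}(w')$. By (B), $x_{i,n}$ belongs to a
quantum $\mathfrak{sl}_2$-triple whose divided powers lie in $U$. For this triple $v_{w'}$
is a lowest weight vector of weight $-a$. Hence $x_{i,n}^{(a)}v_{w'}$ is a unit multiple of
$v_w$.

Choose a reduced word $(i_1,\dots,i_N)$ of $w_0$ and extend it by $i_{p+N}=i_p$. Start from
$w^{(0)}=e$. Apply \eqref{step} to $w^{(p-1)}$ and $i_p$, and call the results $n_p$, $a_p$
and $w^{(p)}$. We have $\varepsilon=0$ in the first $N$ steps and $\varepsilon=1$ in the next
$N$. So, with $\eta=\alpha_{i_1}^\vee+\dots+\alpha_{i_N}^\vee$,
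\begin{gather*}
w^{(2sN)}=t_{s\eta},\qquad w^{((2s+1)N)}=t_{s\eta}w_0,\\
n_{p+2N}=n_p+\langle\alpha_{i_p},\eta\rangle,\qquad a_{p+2N}=a_p .
\end{gather*}
The \emph{tails} are the formal products
\[
\tau_p=x_{i_{p+1},n_{p+1}}^{(a_{p+1})}\,x_{i_{p+2},n_{p+2}}^{(a_{p+2})}\cdots\qquad(p\ge0).
\]
For $\hsl_2$ and $\langle\Lambda,\alpha_1^\vee\rangle=l$ we get
$\tau_0=x_0^{(l)}x_1^{(k-l)}x_2^{(l)}x_3^{(k-l)}\cdots$, the pattern of \cite{FS,DF}. For
$\hsl_3$, the weight $l_0\Lambda_0+l_1\Lambda_1+l_2\Lambda_2$ and the word $(1,2,1)$, the
first period is
\[
x_{1,0}^{(l_1)}\,x_{2,0}^{(l_1+l_2)}\,x_{1,0}^{(l_2)}\,
x_{1,1}^{(k-l_2)}\,x_{2,0}^{(l_0)}\,x_{1,2}^{(k-l_1)} .
\]

\begin{defn}
$\mathcal V$ is the space spanned by the semi-infinite monomials
$x_{j_1,d_1}^{(r_1)}\cdots x_{j_s,d_s}^{(r_s)}\tau_p$, subject to the following relations.
\begin{itemize}
\item[(S1)] Left multiplication is an action of $\cN$, and
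$\tau_{p-1}=x_{i_p,n_p}^{(a_p)}\tau_p$.
\item[(S2)] $x_{i,n}^{(r)}\tau_p=0$ if
$r>\max\{0,-\langle w^{(p)}\Lambda,(\alpha_i+n\delta)^\vee\rangle\}$.
\item[(S3)] The operators $S^i_{r,d}$ with $r>k_i$ act as zero.
\end{itemize}
\end{defn}

The proof of Theorem~\ref{semi} shows that the sums in (S3) are finite on each vector once
(S1) and (S2) are imposed.

\begin{lemma}\label{prop}
Let $y$ be a $w$-highest vector of an $\cN$-module, and let
$\beta=\beta_{\alpha_i}(w)=\alpha_i+b\delta$. Suppose that $m\ge0$ and that
$x_{i,b}^{(r)}y=0$ for all $r>m$. Then $y'=x_{i,b}^{(m)}y$ is $s_\beta w$-highest.
\end{lemma}

\begin{proof}
For $\mu\in P^\vee$ the cone $t_\mu\Gamma_w$ is again of the form $\Gamma_{w'}$ with
$w'\in\hat W$. Twist the module by $\sigma_\mu$, where $\langle\alpha_i,\mu\rangle=-b$ and
the other coordinates of $\mu$ are large. We may then assume that $w$ is deep and
$\beta=\alpha_i$.

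Let $P=C_w\setminus\{r\alpha_i:r>m\}$, a convex set. By Lemma~\ref{stable}, the map
$\cD\to\cD y$ factors through $U^+[P]$. By Lemma~\ref{free}, $U^+[P]$ has the same weights as
\[
U^+[P]^\cl=M/U(\hn)e_i^{m+1}\cdot1,\qquad M=U(\hn)/U(\hn)(\hn\cap w\hn).
\]
The action of $\hn$ on $M$ extends to $\mathfrak p=\hn+\C h_i+\C f_i$. Namely, $M$ is induced
from the character of $(\hn\cap w\hn)+\C h_i+\C f_i$ that sends $h_i$ to $-m$ and the root
vectors to $0$. As $f_ie_i^{m+1}\cdot1=0$, the quotient $U^+[P]^\cl$ is a
$\mathfrak p$-module. Its generator lies in a finite dimensional $\mathfrak{sl}_2$-submodule,
so it is $\mathfrak{sl}_2$-integrable. Its set of weights is therefore stable under
$\nu\mapsto m\alpha_i+s_i\nu$.

Suppose that $\cD_\nu y'\ne0$. Then $m\alpha_i+\nu$ is a weight of $U^+[P]$, and so is
$s_i\nu$. Hence $\nu\in s_i\Gamma_w=\Gamma_{s_iw}$. The roots $\alpha+n\delta$ with
$\alpha\in\Delta_+$ and $n<0$ also lie in $\Gamma_{s_iw}$. For $\alpha\ne\alpha_i$ this holds
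because $w$ is deep, and for $\alpha=\alpha_i$ because $b=0$. Now \eqref{fact} gives the claim.
\end{proof}

\begin{thm}\label{semi}
For every $\g$ and every $\Lambda$ there is an isomorphism of $\cN$-modules
$\mathcal V\cong L$ with $\tau_0\mapsto v_\Lambda$. Thus $U$ acts on $\mathcal V$, with the
modes of the currents $x_i(z)$ acting by multiplication. The same holds after base change to
any commutative $\cA$-algebra.
\end{thm}

\begin{proof}
First impose only (S1) and (S2). If $w^{(p)}=t_\mu$, then $\tau_p$ is killed by all
$x_{i,n}^{(r)}$ with $n\ge\langle\alpha_i,\mu\rangle$ and $r\ge1$. So it is
$w^{(p)}$-highest, by the argument for \eqref{explicit} shifted by $\sigma_\mu$. Such $p$ are
arbitrarily large. By Lemma~\ref{prop} and descending induction, every $\tau_p$ is
$w^{(p)}$-highest. In particular (S3) makes sense.

Normalize the extremal vectors so that $v_{w^{(p-1)}}=x_{i_p,n_p}^{(a_p)}v_{w^{(p)}}$. They
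satisfy (S2) by weights and (S3) by Proposition~\ref{int}. So
$\tau_p\mapsto v_{w^{(p)}}$ defines a map $\pi:\mathcal V\to L$.

Let $p$ be an odd multiple of $N$. Then $\Ex(w^{(p)})$ consists of the simple roots, so (R2)
for $\tau_p$ follows from (S2). Thus $\tau_p$ satisfies (R1)--(R3). By Theorem~\ref{pres},
$\pi$ is injective on $\cN\tau_p$. These subspaces increase to $\mathcal V$, so $\pi$ is
injective.

The image of $\pi$ contains every $\cW_{t_{s\eta}}$. Two steps \eqref{step} with the same $i$
show that $\cW_{t_\mu}\subset\cW_{t_{\mu+\alpha_i^\vee}}$. Every simple coroot occurs in $\eta$,
so the image contains $\cW_{t_\mu}$ for all $\mu\in Q^\vee$. For $\mu=2s\rho^\vee$ with
$s\ge1$, it therefore contains $\cD v_{t_\mu}=V_{t_\mu}$. These $t_\mu$ are cofinal in the
Bruhat order, so the modules $V^\cl_{t_\mu}$ exhaust $L^\cl$. By (A) the $V_{t_\mu}$
exhaust $L$.
\end{proof}

We turn to the functional model. From now on the scalars are $\Q(q)$, and $\cW^*$ is the
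graded dual of $\cN v_\Lambda$. Over this field \eqref{quad} and \eqref{serre} are defining
relations of $\cN$ \cite{Da,H}. Order the set $I$, and put
\[
\omega_{ii}(z,u)=\frac{z-u}{z-q_i^2u},\qquad
\omega_{ij}(z,u)=\begin{cases}
\dfrac{\operatorname{sgn}(j-i)}{z-q_i^{a_{ij}}u}&\text{if }a_{ij}<0,\\[2mm]
1&\text{if }a_{ij}=0.\end{cases}
\]
For $\gamma=\sum d_i\alpha_i\in Q_+$, take variables $z_{i,1},\dots,z_{i,d_i}$ of colour $i$.
Let $\cW^*_\gamma$ be the part of $\cW^*$ dual to the weights $\Lambda+\gamma+\Z\delta$. To
$\phi\in\cW^*_\gamma$ we attach $f$ by the formula
\begin{equation}\label{corr}
\langle\phi,x_{j_1}(u_1)\cdots x_{j_n}(u_n)v_\Lambda\rangle
=f\cdot u_1\cdots u_n\prod_{a<b}\omega_{j_aj_b}(u_a,u_b).
\end{equation}
Here $u_1,\dots,u_n$ is any ordering of the variables, $j_a$ is the colour of $u_a$, and we
expand in $|u_1|\gg\dots\gg|u_n|$.

\begin{thm}\label{func}
The map $\phi\mapsto f$ identifies $\cW^*_\gamma$ with the space of polynomials that are
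symmetric in the variables of each colour and satisfy the following conditions. Each condition
is imposed whenever there are enough variables.
\begin{itemize}
\item[(i)] If $a_{ij}<0$, then $f=0$ when $z_{i,a}=q_i^{a_{ij}+2(a-1)}z_{j,1}$ for
$1\le a\le1-a_{ij}$.
\item[(ii)] $f=0$ when $z_{i,a+1}=q_i^2z_{i,a}$ for $1\le a\le k_i$.
\item[(iii)] Let $\alpha=\sum c_i\alpha_i\in\Ex(e)$ and
$r=k_\alpha-\langle\Lambda,\alpha^\vee\rangle+1$. Multiply $rc_i$ variables of each colour $i$
by $\epsilon$. Then $f$ vanishes at $\epsilon=0$ to an order greater than
\[
r-r\sum_ic_i+r^2\sum_{i<j,\ a_{ij}<0}c_ic_j .
\]
\end{itemize}
\end{thm}

\begin{proof}
Multiply the left side of \eqref{corr} by the denominators of the $\omega$'s. By \eqref{quad},
and by \eqref{serre} for $a_{ij}=0$, the result depends on the ordering only through a sign,
and it is antisymmetric in each colour. It contains only positive powers of the last variable,
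hence of every variable. It has finitely many homogeneous components. So $f$ is a
colour-symmetric polynomial, and it determines $\phi$.

Conversely, any such polynomial defines through \eqref{corr} a functional $\phi$ on the free
algebra in the $x_{i,n}$. It kills the two-sided ideal of the relations just used, and the
left ideal generated by the $x_{i,n}$ with $n\ge0$. By Theorem~\ref{pres}, it remains to match
the other relations with (i)--(iii).

For \eqref{serre} with $a_{ij}<0$ we use the identity of Enriquez \cite[Prop.~2.1]{En}, proved
for all $a_{ij}$ by Ding and Jing \cite{DJ}. Replace each product of currents in \eqref{serre}
by the corresponding expanded product of $\omega$'s. The identity says that the sum is a
nonzero multiple of the symmetrized delta function of the line in (i). The remaining factors of
\eqref{corr} are common to all terms and do not vanish identically on that locus. So $\phi$
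kills the ideal generated by \eqref{serre} exactly when (i) holds.

By \eqref{F} and \eqref{FS}, inserting $\sum_dS^i_{r,d}z^{-d}$ in a correlation function gives
a nonzero series times the value of $f$ at $z_{i,a}=q_i^{2(a-1)}z$, $1\le a\le r$. So (R3) is
equivalent to (ii).

Over $\Q(q)$, relation (R2) for $\alpha$ is needed only for $r=m_\alpha+1$, by
\eqref{explicit}. Moreover (R1) implies $\cN_{r\alpha-d\delta}y=0$ for $d<r$. This follows
from \eqref{fact}, since $r\alpha-d\delta\notin K_e$ by extremality. Place the variables chosen
in (iii) last, in any order, and multiply them by $\epsilon$. The coefficients of $\epsilon^d$
on the left of \eqref{corr} give the values of $\phi$ on $\cN\,\cN_{r\alpha-d\delta}y$. So (R2)
says that this side has order greater than $r$ in $\epsilon$. On the right, the factor
multiplying $f$ has order $r\sum c_i-r^2\sum_{i<j,\,a_{ij}<0}c_ic_j$. This gives (iii).
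\end{proof}

For a simple root $\alpha_i$, condition (iii) says that $f$ vanishes when
$k_i-\langle\Lambda,\alpha_i^\vee\rangle+1$ variables of colour $i$ are zero. For
$\g=\mathfrak{sl}_2$ we recover the space of polynomials found in \cite{DF}.

Some questions remain. We have proved the functional model only for generic $q$; an integral
version would require a description of the lattice of polynomials dual to $\cN v_\Lambda$. Our
theorems give relations and characters, but not monomial bases in higher rank. Finally, we have
not treated the twisted affine algebras. Lemma~\ref{free} and Theorem~\ref{dem} hold, with the
same proofs, for all symmetrizable Kac--Moody algebras, so we expect the method to reduce the
twisted problem to the cases $A_1^{(1)}$ and $A_2^{(2)}$.

\end{document}
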